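\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{lemma}{Lemma}
\newtheorem{propo}{Proposition}
\newtheorem{theor}{Theorem}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\newtheorem{remar}{Remark}

\newcommand*\dd{\mathop{}\!\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of Lanford's theorem in the half-space\\ with specular reflection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Dolmaire's theorem on the Boltzmann-Grad limit of hard spheres in a half-space with a reflecting wall. It uses no pseudo-trajectories and no cut-offs.

There are two steps. The wall is removed by mirror images. The difference between the solutions of the two hierarchies is then shown to satisfy one contracting inequality, for which a single adjunction of a particle has to be examined. For tensorized data we obtain the rate $O(\eps^\gamma+m_\eps)$ for every $\gamma<1$, instead of $\gamma<13/128$. Here $m_\eps$ is the initial mass within distance $\eps/2$ of the wall. This term is missing from the original statement, and we show that it cannot be omitted.
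\end{abstract}

\tableofcontents

\section{Introduction}

The equation written by Boltzmann in 1872 is meant to describe a dilute gas whose particles obey Newton's laws. A century later, Lanford \cite{Lanf} proved that it does so for hard spheres and for short times. His argument was developed by King \cite{King}, Uchiyama \cite{Uchi}, and Cercignani, Illner and Pulvirenti \cite{CIP}. It was made quantitative by Gallagher, Saint-Raymond and Texier \cite{GSRT} and by Pulvirenti, Saffirio and Simonella \cite{PSS}. Deng, Hani and Ma \cite{DHM} have since reached long times; see \cite{BGSS} for a survey. In the presence of a boundary, Le Bihan \cite{LeBi} treated a random reflection law, and Dolmaire \cite{Dolm} treated the half-space with specular reflection. We prove the following form of Dolmaire's result, stated informally for now.

\begin{theor}[Lanford's theorem in the half-space, informal version]
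Consider $N$ spheres of diameter $\eps$ in a half-space, with $N\eps^{d-1}=1$. Suppose that the initial data of their BBGKY hierarchy obey uniform Gaussian bounds and converge to continuous data. Then, for a short time, the solution converges to that of the Boltzmann hierarchy, locally uniformly outside an explicit null set. For tensorized data with a Lipschitz square root, the error is $O(\eps^\gamma+m_\eps)$ for all $\gamma<1$, where $m_\eps$ is the initial mass within distance $\eps/2$ of the wall.
\end{theor}

The precise statements are Theorems \ref{thm:quali} and \ref{thm:quanti}, which correspond to Theorems 4 and 6 of \cite{Dolm}. There is one correction. Theorem 6 of \cite{Dolm} asserts the rate $O(\eps^\gamma)$ for $\gamma<13/128$, without $m_\eps$, and this is false for some data satisfying its hypotheses (Remark \ref{rem:counter}). We prove that, for $\gamma<1$, the rate $O(\eps^\gamma)$ holds if and only if $m_\eps=O(\eps^\gamma)$. So the original assertion is recovered in every case where it is true.

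\paragraph*{The method.}
The usual proofs expand both solutions over collision histories, which are then compared one by one. In \cite{Dolm} this comparison involves eight truncation parameters, a shooting lemma, a scattering lemma for cylinders and a study of grazing velocities. We replace it with two observations.

First, we let the particles cross the wall, and we ask that each one avoid the others and their mirror images. The velocities in the two hierarchies then agree exactly. Second, we compare the BBGKY solution at a configuration of $s$ particles with the Boltzmann solution at \emph{all} positions within distance $s\eps$. An adjunction turns $s\eps$ into $(s+1)\eps$, so the resulting error satisfies a closed inequality (Proposition \ref{prop:closed}). The geometry reduces to the integrability of $|x|^{-\gamma}$ near $0$ on the real line.

\paragraph*{The ideas taken from earlier work.}
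The Gaussian weights that deteriorate with time are those of \cite{Uchi,Ukai,GSRT}, and Ukai \cite{Ukai} already approached Lanford's theorem by a fixed point argument. Uniform convergence on configurations with no collision in the past goes back to \cite{King}. The closest precedent for our good set and our weight is due to Denlinger \cite{Denl}. He works in the whole space, with pseudo-trajectories, and bounds the relative velocities from below where we use a singular weight. Controlling a recollision by integrating over the time of an earlier collision is an idea found in \cite{PSS,BGSR}. The method of images is classical, and reflected particles already appear in the shooting lemma of \cite{Dolm}. The upper limit of Section \ref{sec:limit} is the half-relaxed limit of Barles and Perthame \cite{BaPe}. The estimate of the partition functions in Section \ref{sec:rate} and the change of variables in the appendix follow \cite{GSRT}. The only result on hard spheres that we use without proof is Alexander's theorem on the existence of the flow.

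\section{From the hard spheres to the two hierarchies}

\subsection{The dynamics of the spheres}

Let $d\geq2$ and let $Sx=x-2(x\cdot e_1)e_1$ be the reflection in the wall. A configuration of $s$ particles is written $Z=(X,V)=(x_1,\dots,x_s,v_1,\dots,v_s)\in\R^{2ds}$. For $\eps\geq0$, the phase space is
\[
\D^\eps_s=\big\{Z\ :\ x_j\cdot e_1\geq\eps/2\ \text{ for all } j,\quad |x_j-x_k|\geq\eps\ \text{ for all } j\neq k\big\}.
\]
The particles move in straight lines. A velocity $v_j$ becomes $Sv_j$ when $x_j\cdot e_1$ reaches $\eps/2$. If $\eps>0$, two particles that reach distance $\eps$ collide elastically. At the time of such an event we record the velocities just \emph{before} it. The flow is denoted by $T^\eps_t$; it conserves $|V|^2$.

Alexander's theorem (\cite{Alex}, see also \cite[Chapter 4]{CIP}) states that for $\eps>0$ these rules define a trajectory for all real times and almost every $Z\in\D_s^\eps$, with finitely many events in bounded time, and that the flow is measurable and preserves the Lebesgue measure.

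If the past trajectory of $Z$ is not defined, any function evaluated at $T^\eps_{-\tau}Z$ is read as $0$. This does not concern a configuration whose spheres, moved backwards with wall reflections only, never touch at an earlier time: $T^\eps_{-\tau}Z$ is then given by that motion.

\subsection{The BBGKY and Boltzmann hierarchies}

From now on $N\eps^{d-1}=1$, so that $1/N\leq\eps\leq1$. We regard a sequence $(g^{(s)})_{s\geq1}$ as one function $g$, equal to zero outside the phase spaces. The letter $s$ always denotes the number of particles of $Z$, and a supremum over all $Z$ runs over all $s$ too.

\paragraph*{The adjunction of a particle.}
Given $Z$, an index $i\leq s$ and $(\omega,v_*)\in\mathbb S^{d-1}\times\R^d$, set
\[
b=\omega\cdot(v_*-v_i),\qquad b_+=\max(b,0).
\]
Let $A_i^\eps Z$ be the configuration of $s+1$ particles obtained by
\begin{equation}\label{eq:adj}
\text{replacing } v_i \text{ with } v_i+b_+\omega,\qquad\text{and adding the particle } (x_i+\eps\omega,\ v_*-b_+\omega).
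\end{equation}
It depends continuously on $(\eps,Z)$, including at $\eps=0$. The sum of its squared velocities is $|V|^2+|v_*|^2$.

\paragraph*{The equations.}
With $\kappa_s=(1-s/N)_+$, the collision operators are
\[
\mathcal C^\eps g(Z)=\kappa_s\sum_{i=1}^s\int b\,g(A_i^\eps Z)\dd\omega\dd v_*,\qquad
\mathcal C^0 g(Z)=\sum_{i=1}^s\int b\,g(A_i^0 Z)\dd\omega\dd v_* .
\]
The regions $b>0$ and $b<0$ give the gain and loss terms. The BBGKY and Boltzmann hierarchies are
\begin{align}
f_N(t,Z)&=f_{N,0}(T^\eps_{-t}Z)+\int_0^t(\mathcal C^\eps f_N)(t-\tau,T^\eps_{-\tau}Z)\dd\tau, && Z\in\D_s^\eps,\label{eq:bbgky}\\
f(t,Z)&=f_{0}(T^0_{-t}Z)+\int_0^t(\mathcal C^0 f)(t-\tau,T^0_{-\tau}Z)\dd\tau, && Z\in\D_s^0,\label{eq:boltz}
\end{align}
with $f_{N,0}^{(s)}=f_N^{(s)}=0$ for $s>N$. As in \cite{Dolm}, the theorems are statements about these two systems. For the derivation of \eqref{eq:bbgky} from the Liouville equation, see for instance \cite{Simo}.

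\section{The functional setting}

\subsection{A Gaussian bound for the collision term}

Fix $\beta_0>0$ and $\mu_0\in\R$. We assume that, for a constant $\Lambda$ independent of $N$ and $s$,
\begin{equation}\label{eq:data}
|f_{N,0}(Z)|,\ |f_0(Z)|\leq\Lambda\, e^{-s\mu_0-\beta_0|V|^2/2}.
\end{equation}
We also assume that each $f_0^{(s)}$ is continuous on $\D_s^0$ and \emph{specular}, meaning that it is unchanged when the velocity of a particle on the wall is reflected. The function $f_{N,0}$ is only given almost everywhere. We take a Borel representative that satisfies \eqref{eq:data} everywhere; Proposition \ref{prop:null} will show that this choice does not matter.

With $\rho=e^{\beta_0-\mu_0}$ and a constant $\lambda>0$ to be chosen, set
\[
h(v)=1+\frac{|v|^2}{2},\qquad H(Z)=\sum_{j=1}^s h(v_j),\qquad M_\beta(t,Z)=\rho^s e^{-(\beta-\lambda t)H(Z)}.
\]
The right side of \eqref{eq:data} is $\Lambda M_{\beta_0}(0,Z)$. Let $\nu$ be the probability measure proportional to $e^{-\beta_0h(v_*)/8}\dd\omega\dd v_*$. Under $\nu$, the vector $\omega$ is uniform and $v_*$ is an independent isotropic Gaussian vector.

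\begin{lemma}[Gaussian bound]\label{lem:gauss}
There is $\lambda=\lambda(d,\beta_0,\mu_0)$ with the following property. Let $T=\beta_0/(4\lambda)$. For $\beta\in\{\beta_0,\beta_0/2\}$, $\eps\geq0$ and $0\leq\tau\leq t\leq T$,
\[
|b|\,M_\beta(t-\tau,A_i^\eps Z)\dd\omega\dd v_*\ \leq\ \tfrac16\,M_\beta(t,Z)\ \lambda h(v_i)\,e^{-\lambda H(Z)\tau}\dd\nu .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:gauss}]
We have $H(A_i^\eps Z)=H(Z)+h(v_*)$ and $\beta-\lambda(t-\tau)\geq\beta_0/4$. Hence
\[
M_\beta(t-\tau,A_i^\eps Z)\leq M_\beta(t,Z)\,e^{-\lambda H(Z)\tau}\,\rho\,e^{-\beta_0h(v_*)/4}.
\]
Moreover $|b|\leq h(v_i)+h(v_*)\leq2h(v_i)h(v_*)$. Finally, $2\rho\,h(v_*)e^{-\beta_0h(v_*)/4}\dd\omega\dd v_*\leq C_0\dd\nu$ for some $C_0=C_0(d,\beta_0,\mu_0)$. Take $\lambda=6C_0$.
\end{proof}

\subsection{The solutions of the hierarchies}

\begin{propo}[Existence and uniqueness]\label{prop:exist}
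Each of \eqref{eq:bbgky} and \eqref{eq:boltz} has a unique solution on $[0,T]$, valid at every point, among the Borel functions $g$ with $\sup|g|/M_{\beta_0}<\infty$. It is the sum of the iterated Duhamel series, and
\begin{equation}\label{eq:apriori}
|f_N|,\ |f|\leq2\Lambda M_{\beta_0}.
\end{equation}
\end{propo}

\begin{proof}[Proof of Proposition \ref{prop:exist}]
The flows conserve $H$. Apply Lemma \ref{lem:gauss} to $T^\eps_{-\tau}Z$, sum over $i$, and use $\int_0^\infty\lambda He^{-\lambda H\tau}\dd\tau=1$. This shows that the integral terms of \eqref{eq:bbgky} and \eqref{eq:boltz} are linear operators of norm at most $1/6$ for the norm $\sup|g|/M_{\beta_0}$. The transported data have norm at most $\Lambda$. The Neumann series gives the result.
\end{proof}

The operator $\mathcal C^\eps$ evaluates its argument on a null set, so the following fact needs a proof. It is given in Appendix \ref{app:null}.

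\begin{propo}[Independence of the representative]\label{prop:null}
If $f_{N,0}$ is changed on a null set, then for every $t\in[0,T]$ the function $f_N(t,\cdot)$ changes only on a null set.
\end{propo}

\begin{remar}
In \cite{Dolm}, the collision operator composed with the flow is defined as a limit of truncations of the integral above. By dominated convergence this limit is the integral itself. The solution considered there is the sum of the same Duhamel series, so it is the class of $f_N$ in $L^\infty$.
\end{remar}

\section{The main result: the convergence of the hierarchies}

\begin{defin}[Domain of convergence, after \cite{Dolm}]
The set $\Omega_s$ consists of the $Z\in\D_s^0$ such that $v_j\cdot e_1\neq0$ for all $j$, and such that
\[
x_j\neq x_k\quad\text{and}\quad v_j-\sigma v_k\notin\R\,(x_j-\sigma x_k)\qquad\text{for all } j\neq k \text{ and } \sigma\in\{I,S\}.
\]
\end{defin}

\begin{theor}[Lanford's theorem in the half-space, qualitative version]\label{thm:quali}
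Let $f_{N,0}$ and $f_0$ satisfy \eqref{eq:data}, with $f_0$ continuous and specular. Assume that $\|f^{(s)}_{N,0}-f_0^{(s)}\|_{L^\infty(K\cap\D_s^\eps)}\to0$ for every $s$ and every compact set $K\subset\D_s^0$ on which the positions are pairwise distinct. Then, for every $s$ and every compact set $K\subset\Omega_s$,
\[
\sup_{0\leq t\leq T}\big\|f_N^{(s)}(t)-f^{(s)}(t)\big\|_{L^\infty(K\cap\D_s^\eps)}\longrightarrow0\qquad\text{as } N\to\infty .
\]
The time $T>0$ depends only on $d$, $\beta_0$ and $\mu_0$.
\end{theor}

By linearity we may take $\Lambda=1$. We fix $\gamma\in(0,1)$. Constants $C$ depend only on $d,\beta_0,\mu_0,\gamma$; in particular they do not depend on $N$ or $s$.

\subsection{The removal of the wall by mirror images}

We fold the whole space onto the half-space by
\[
P_\eps(x,v)=\big(\sigma x+\tfrac\eps2e_1,\ \sigma v\big),\qquad \sigma=I\ \text{ if } x\cdot e_1>0,\qquad \sigma=S\ \text{ if } x\cdot e_1<0 .
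\]
When $x\cdot e_1=0$ we choose $\sigma$ so that $\sigma v\cdot e_1\leq0$. The map $P_\eps$ acts on a configuration particle by particle. It turns a straight line into a trajectory reflected at the wall. Since
\begin{equation}\label{eq:mirror}
|x-Sx'|^2=|x-x'|^2+4(x\cdot e_1)(x'\cdot e_1),
\end{equation}
the distance between two folded particles is $\min(|x-x'|,|x-Sx'|)$.

\begin{defin}[Pairs and good configurations]
A \emph{pair} of $Z\in\R^{2ds}$ is a triple $p=(j,k,\sigma)$ with $j,k\leq s$, $\sigma\in\{I,S\}$ and $(k,\sigma)\neq(j,I)$. Its relative position and velocity are
\[
y_p=x_j-\sigma x_k,\qquad w_p=v_j-\sigma v_k .
\]
We say that $Z$ is \emph{good}, and write $Z\in\G$, if every pair with $j\neq k$ satisfies
\begin{equation}\label{eq:good}
|y_p-rw_p|>\eps\quad\text{for all } r>0,\quad\text{and also for } r=0 \text{ when } \sigma=S .
\end{equation}
\end{defin}

Note that $(j,j,S)$, a particle together with its own image, is a pair. From now on we write
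\[
Z_\tau=(X-\tau V,V),\qquad Z^+=A_i^\eps Z_\tau,\qquad \tilde f_N=f_N\circ P_\eps,\qquad\tilde f=f\circ P_0 .
\]
If $Z$ is good, then so is $Z_\tau$ for all $\tau\geq0$.

\begin{lemma}[The unfolded hierarchies]\label{lem:unfold}
The function $\tilde f$ is continuous, it equals $f$ on $\D_s^0$, and for all $Z\in\R^{2ds}$,
\begin{equation}\label{eq:unf0}
\tilde f(t,Z)=\tilde f(0,Z_t)+\sum_{i=1}^s\int_0^t\!\!\int b\,\tilde f(t-\tau,A_i^0Z_\tau)\dd\omega\dd v_*\dd\tau .
\end{equation}
For $Z\in\G$,
\begin{equation}\label{eq:unfN}
\tilde f_N(t,Z)=\tilde f_N(0,Z_t)+\kappa_s\sum_{i=1}^s\int_0^t\!\!\int b\,f_N(t-\tau,\widehat Z)\dd\omega\dd v_*\dd\tau,
\end{equation}
where the configuration $\widehat Z$ satisfies $H(\widehat Z)=H(Z^+)$, and $\widehat Z=P_\eps Z^+$ whenever $Z^+\in\G$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:unfold}]
Call \emph{flip} the map $(x_j,v_j)\mapsto(Sx_j,Sv_j)$ acting on one particle. As $f_0$ is continuous and specular, $f_0\circ P_0$ is continuous and invariant under flips. Solve \eqref{eq:unf0} with this datum by the series of Proposition \ref{prop:exist}. Each term is continuous, by dominated convergence. Each term is also invariant under flips: when the particle $i$ is flipped, the substitution $(\omega,v_*)\mapsto(S\omega,Sv_*)$ preserves $b$ and flips the particles $i$ and $s+1$ of $A_i^0Z_\tau$. The series converges locally uniformly, so its sum has both properties. For $Z\in\D_s^0$, the configurations $T^0_{-\tau}Z$ and $Z_\tau$ differ by flips. The restriction of the sum to $\D_s^0$ therefore solves \eqref{eq:boltz}, and equals $f$ by uniqueness. This proves the first part.

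If $Z\in\G$, the folded spheres do not touch in the past, so $T^\eps_{-\tau}P_\eps Z=P_\eps Z_\tau$. Write \eqref{eq:bbgky} at $P_\eps Z$ and substitute $(\sigma\omega,\sigma v_*)$ for $(\omega,v_*)$, where $\sigma$ is the map that folds the particle $i$ of $Z_\tau$. This gives \eqref{eq:unfN}, with $\widehat Z$ obtained by adjunction to $P_\eps Z_\tau$ with the parameters $(\sigma\omega,\sigma v_*)$. If $Z^+\in\G$, then \eqref{eq:good} for the pair $(s+1,i,S)$ at $r=0$ and \eqref{eq:mirror} show that the particles $i$ and $s+1$ lie strictly on the same side of the wall. They are folded by the same $\sigma$, so $\widehat Z=P_\eps Z^+$.
\end{proof}

\subsection{The effect of a single adjunction}

Given $Z$, we choose the parameters of $Z^+$ at random and independently. The index $i$ has probability $h(v_i)/H(Z)$, the time $\tau$ is exponential with parameter $\lambda H(Z)$, and $(\omega,v_*)$ has law $\nu$. We write $\E$ for the expectation. The joint law is
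\begin{equation}\label{eq:law}
\lambda h(v_i)\,e^{-\lambda H(Z)\tau}\dd\tau\dd\nu,
\end{equation}
which is the measure found in Lemma \ref{lem:gauss}.

We will use the following fact twice. If a real random variable $\xi$ has a density bounded by $D$, then
\begin{equation}\label{eq:moment}
\E|\xi-c|^{-\gamma}\leq\int_{|x|<1/D}D|x|^{-\gamma}\dd x+D^\gamma=CD^\gamma\qquad\text{for all } c\in\R .
\end{equation}

Let $y_p^+$ and $w_p^+$ be the relative position and velocity of a pair $p$ of $Z^+$. We say that $p$ is \emph{renewed} if it contains $s+1$, or if it contains $i$ and $b>0$. A pair that is not renewed has the same relative position and velocity as in $Z_\tau$.

\begin{lemma}[Renewed velocities do not concentrate]\label{lem:renew}
Fix $Z$, $i$, $\tau$ and a pair $p=(j,k,\sigma)$ of $Z^+$. Let $n$ be a fixed unit vector, with $n=e_1$ if $j=k$, and $n\perp e_1$ if $\{j,k\}=\{i,s+1\}$. Then, for all $c\in\R$,
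\[
\int\one_{\{p\ \mathrm{renewed}\}}\,|n\cdot w_p^+-c|^{-\gamma}\dd\nu\leq C .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:renew}]
Let $\Pi$ be the orthogonal projection on $\R\omega$. We treat the regions $b\leq0$ and $b>0$ separately. In each of them, by \eqref{eq:adj}, the $l$-th velocity of $Z^+$ is $L_lv_*$ plus a term independent of $v_*$, where
\[
(L_i,L_{s+1})=(0,I)\ \text{ if } b\leq0,\qquad (L_i,L_{s+1})=(\Pi,I-\Pi)\ \text{ if } b>0,
\]
and $L_l=0$ for the other indices. Thus $n\cdot w_p^+$ is $\ell\cdot v_*$ plus a term independent of $v_*$, with $\ell=L_jn-L_k\sigma n$. For a renewed pair there are three cases.
\begin{itemize}
\item If $j=k$, then $\ell=2L_je_1$, with $L_j\in\{I,\Pi,I-\Pi\}$.
\item If $\{j,k\}=\{i,s+1\}$, then $\sigma n=n$, so $\pm\ell$ is $n$ or $(I-2\Pi)n$. Hence $|\ell|=1$.
\item Otherwise, exactly one of $L_j$, $L_k$ is nonzero, and $\ell$ is the image of $n$ or $-\sigma n$ by $I$, $\Pi$ or $I-\Pi$.
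\end{itemize}
For orthogonal unit vectors $u$ and $u'$ we have $|\Pi u|=|\omega\cdot u|$ and $|(I-\Pi)u|\geq|\omega\cdot u'|$. So in all cases $|\ell|\geq|\omega\cdot e|$ for a unit vector $e$ independent of $(\omega,v_*)$.

We now extend the integral of this affine expression to all $v_*\in\R^d$. For fixed $\omega$, the Gaussian variable $\ell\cdot v_*$ has a density bounded by $C/|\ell|$. By \eqref{eq:moment}, the integral in $v_*$ is at most $C|\omega\cdot e|^{-\gamma}$. This is integrable on the sphere because $\gamma<1$.
\end{proof}

We introduce the weight
\[
\Phi(Z)=\sum_{p}|w_p|^{-\gamma}\in(0,+\infty],
\]
where the sum runs over all the pairs of $Z$. It depends only on the velocities.

\begin{propo}[Stability of the weight and of the good configurations]\label{prop:stab}
There is a constant $C_1\geq1$ such that, for all $Z$,
\begin{equation}\label{eq:weight}
\E\,\Phi(Z^+)\leq\Phi(Z)+C_1s .
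\end{equation}
Moreover, for all $Z\in\G$,
\begin{equation}\label{eq:recoll}
\E\Big[e^{-\beta_0H(Z^+)/2}\,\one_{\{Z^+\notin\G\}}\Big]\leq C\eps^\gamma\,\Phi(Z).
\end{equation}
\end{propo}

\begin{proof}[Proof of Proposition \ref{prop:stab}]
We argue conditionally on $i$, and we may assume $\Phi(Z)<\infty$. The pairs that are not renewed contribute at most $\Phi(Z)$ to $\Phi(Z^+)$. There are $O(s)$ pairs containing $i$ or $s+1$, and Lemma \ref{lem:renew} bounds the mean contribution of each one, when renewed, by $C$. This proves \eqref{eq:weight}.

If $Z\in\G$ and $Z^+\notin\G$, then \eqref{eq:good} fails for a renewed pair $p=(j,k,\sigma)$ with $j\neq k$. Almost surely, this is not $(s+1,i,I)$ or $(i,s+1,I)$. Indeed, the first of these has $y_p^+=\eps\omega$ and $\omega\cdot w_p^+=-|b|$, so $|y_p^+-rw_p^+|\geq\eps+r|b|$, and $b\neq0$ almost surely. The second is symmetric.

For any other $p$ with $j\neq k$, replacing the label $s+1$ with $i$ gives a pair $\bar p$ of $Z$. Each $\bar p$ comes from at most two such pairs $p$. The vector
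\[
\bar y=y_{\bar p}-\tau w_{\bar p}
\]
does not depend on $(\omega,v_*)$, and $|y_p^+-\bar y|\leq\eps$. Fix $\tau$ such that $\bar y\neq0$, and a unit vector $n\perp\bar y$. If $\{j,k\}=\{i,s+1\}$, then $\bar p=(i,i,S)$ and $\bar y$ is parallel to $e_1$. So $n$ is always allowed in Lemma \ref{lem:renew}.

If $p$ violates \eqref{eq:good}, then $|\bar y-rw_p^+|\leq2\eps$ for some $r$. Writing $|a\wedge a'|$ for the area of the parallelogram spanned by $a$ and $a'$, we get
\[
|\bar y|\,|n\cdot w_p^+|\leq|\bar y\wedge w_p^+|=|(\bar y-rw_p^+)\wedge w_p^+|\leq2\eps|w_p^+|\leq2\eps H(Z^+).
\]
Since $H(Z^+)^\gamma e^{-\beta_0H(Z^+)/2}\leq CH(Z)^{-\gamma}$, the contribution of $p$ to \eqref{eq:recoll} is at most
\[
C\eps^\gamma H(Z)^{-\gamma}\ \E\Big[|\bar y|^{-\gamma}\,\one_{\{p\ \mathrm{renewed}\}}\,|n\cdot w_p^+|^{-\gamma}\Big]
\leq C\eps^\gamma H(Z)^{-\gamma}\ \E|\bar y|^{-\gamma},
\]
where we integrated in $(\omega,v_*)$ by Lemma \ref{lem:renew}. Now $|\bar y|\geq|w_{\bar p}|\,|\tau-c|$ with $c=y_{\bar p}\cdot w_{\bar p}/|w_{\bar p}|^2$, and the density of $\tau$ is at most $\lambda H(Z)$. By \eqref{eq:moment}, $\E|\bar y|^{-\gamma}\leq CH(Z)^\gamma|w_{\bar p}|^{-\gamma}$. Summing over $p$ gives \eqref{eq:recoll}.
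\end{proof}

\subsection{A closed inequality for the error}

We measure the error by
\[
E_N(t,Z)=\frac{\one_{\G}(Z)}{M_{\beta_0/2}(t,Z)}\ \sup\Big\{\big|\tilde f_N(t,X,V)-\tilde f(t,\bar X,V)\big|\ :\ \max_j|\bar x_j-x_j|\leq s\eps\Big\}.
\]
This is a Borel function, because the continuity of $\tilde f$ lets us restrict the supremum to countably many shifts $\bar X-X$. By \eqref{eq:apriori},
\begin{equation}\label{eq:bounded}
0\leq E_N(t,Z)\leq4e^{-\beta_0H(Z)/2}\leq4 .
\end{equation}

\begin{propo}[The inequality for the error]\label{prop:closed}
For all $t\in[0,T]$ and all $Z$,
\begin{equation}\label{eq:closed}
E_N(t,Z)\leq E_N(0,Z_t)+\tfrac16\,\E\big[\one_{\{\tau\leq t\}}E_N(t-\tau,Z^+)\big]+C\eps^\gamma\big(1+\Phi(Z)\big).
\end{equation}
\end{propo}

\begin{proof}[Proof of Proposition \ref{prop:closed}]
We may assume that $Z\in\G$. Let $\bar Z=(\bar X,V)$ with $\max_j|\bar x_j-x_j|\leq s\eps$, and subtract \eqref{eq:unf0} at $\bar Z$ from \eqref{eq:unfN} at $Z$. As $Z_t\in\G$, the initial terms differ by at most $E_N(0,Z_t)M_{\beta_0/2}(t,Z)$.

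In the integrals, the factor $b$ is the same. The configurations $Z^+$ and $A_i^0\bar Z_\tau$ have the same velocities, and their positions differ by at most $(s+1)\eps$. We use the definition of $E_N$ when $Z^+\in\G$, and \eqref{eq:apriori} otherwise. Since $0\leq1-\kappa_s\leq s/N$, this gives
\[
\frac{\big|\kappa_sf_N(t-\tau,\widehat Z)-\tilde f(t-\tau,A_i^0\bar Z_\tau)\big|}{M_{\beta_0/2}(t-\tau,Z^+)}
\leq E_N(t-\tau,Z^+)+4\Big(\frac sN+\one_{\{Z^+\notin\G\}}\Big)e^{-\beta_0H(Z^+)/2}.
\]
By Lemma \ref{lem:gauss}, the difference of the integrals is at most $\frac16M_{\beta_0/2}(t,Z)$ times the expectation of the right side over $\{\tau\leq t\}$. We conclude with \eqref{eq:recoll} and $(s/N)e^{-\beta_0s/2}\leq C\eps$.
\end{proof}

It remains to relate $E_N$ to the error in the half-space. Let
\[
U=\big\{(t,Z)\ :\ 0\leq t\leq T,\quad w_p\neq0\text{ for all pairs},\quad y_p-tw_p\neq0\text{ for all pairs with } j\neq k\big\}.
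\]

\begin{lemma}[Back to the half-space]\label{lem:back}
For every compact set $K\subset\Omega_s$ there is a compact set $K'\subset\R^{2ds}$ such that $[0,T]\times K'\subset U$ and, for $N$ large and all $t\in[0,T]$,
\[
\big\|f_N^{(s)}(t)-f^{(s)}(t)\big\|_{L^\infty(K\cap\D_s^\eps)}\leq\rho^s\sup_{Z\in K'}E_N(t,Z).
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:back}]
On $\Omega_s$ we have $w_p\neq0$ for all pairs. For $j\neq k$ we also have $y_p\neq0$ by \eqref{eq:mirror}, and hence $y_p\wedge w_p\neq0$. The conditions $w_p\neq0$ and $y_p\wedge w_p\neq0$ are open, so they hold on a compact neighbourhood $K'$ of $K$ in $\R^{2ds}$. For $j\neq k$, the quantity $|y_p-rw_p|\geq|y_p\wedge w_p|/|w_p|$ is bounded below on $K'$, uniformly in $r\in\R$. So $[0,T]\times K'\subset U$, and $K'\subset\G$ for small $\eps$.

Let $Z\in K$ have all $x_j\cdot e_1>\eps/2$. Translating its positions by $-\frac\eps2e_1$ gives $Z'$ with $P_\eps Z'=Z$, and $Z'\in K'$ for small $\eps$. Take $\bar X=X$ in the definition of $E_N(t,Z')$, and use $M_{\beta_0/2}\leq\rho^s$.
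\end{proof}

\subsection{The passage to the limit}\label{sec:limit}

\begin{proof}[Proof of Theorem \ref{thm:quali}]
Countably many compact sets $K$ suffice to express the convergence of the data. After replacing $f_{N,0}$ with $f_0$ on a null set, as Proposition \ref{prop:null} allows, we may therefore assume that this convergence holds for the true supremum. Define
\[
\overline E(t,Z)=\limsup_{N\to\infty,\ (t',Z')\to(t,Z)}E_N(t',Z').
\]
This function is upper semicontinuous, with values in $[0,4]$.

Let $(t,Z)\in U$. Then $\Phi$ is bounded near $Z$. Moreover the positions of $P_0Z_t$ are distinct. By the convergence of the data and the continuity of $f_0\circ P_0$, it follows that $E_N(0,\cdot)\to0$ uniformly near $Z_t$. The density \eqref{eq:law} is continuous in $Z$ and locally bounded by a multiple of $e^{-\lambda\tau}$. So Fatou's lemma applies to \eqref{eq:closed}, and yields
\[
\overline E(t,Z)\leq\tfrac16\,\E\big[\one_{\{\tau<t\}}\overline E(t-\tau,A_i^0Z_\tau)\big].
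\]
We claim that $(t-\tau,A_i^0Z_\tau)\in U$ almost surely on $\{\tau<t\}$. For a pair that is not renewed, the two vectors that must not vanish are the same as for $(t,Z)$. For a renewed pair, the relative position $y$ in $A_i^0Z_\tau$ does not depend on $(\omega,v_*)$. By Lemma \ref{lem:renew}, the relative velocity almost surely avoids the two values $0$ and $y/(t-\tau)$. This proves the claim.

Hence $\sup_U\overline E\leq\frac16\sup_U\overline E$, and $\overline E=0$ on $U$. It follows that $E_N\to0$ uniformly on compact subsets of $U$, and Lemma \ref{lem:back} concludes the proof.
\end{proof}

\section{The main result with a rate: the case of tensorized data}\label{sec:rate}

Let $\varphi$ be a continuous and specular probability density on $\D_1^0$. We assume that $\varphi\leq e^{-\mu_0-\beta_0|v|^2/2}$, and that $\sqrt\varphi$ is Lipschitz in $x$, uniformly in $v$. We take $f_0^{(s)}=\varphi^{\otimes s}$. We let $f_{N,0}^{(s)}$ be the $s$-th marginal of the probability density proportional to $\one_{\D_N^\eps}\varphi^{\otimes N}$. Finally, we set
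\[
m_\eps=\int_{\{0\leq x\cdot e_1<\eps/2\}}\varphi\dd x\dd v ,
\]
which tends to $0$ with $\eps$. In this section, constants may also depend on $\varphi$.

\begin{lemma}[The initial marginals]\label{lem:init}
For $N$ large and $s\leq N$, we have $f^{(s)}_{N,0}=a_s\,\varphi^{\otimes s}$ on $\D_s^\eps$, where the functions $a_s$ satisfy
\[
0\leq a_s\leq2^s,\qquad|a_s-1|\leq Cs2^s(\eps+m_\eps),\qquad a_1\geq1+m_\eps-C\eps .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:init}]
Draw independent particles with density $\varphi\,\one_{\{x\cdot e_1\geq\eps/2\}}/(1-m_\eps)$. Their spatial density is bounded. So a given ball of radius $\eps$ has probability at most $\eta/N$, where $\eta=CN\eps^d=C\eps$. Let $z_n$ be the probability that $n$ of these spheres do not overlap, with $z_0=1$. Then $(1-\eta)z_n\leq z_{n+1}\leq z_n$ for $n<N$.

Let $z(X)$ be the probability that $N-s$ of the spheres overlap neither each other nor the spheres centred at $x_1,\dots,x_s$. Then
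\[
a_s=(1-m_\eps)^{-s}\,z(X)/z_N .
\]
For $s<N$, a union bound gives $z_{N-s}-s\eta\,z_{N-s-1}\leq z(X)\leq z_{N-s}$. For $s=N$ we have $z(X)=z_0$. Take $N$ so large that $(1-\eta)(1-m_\eps)\geq1/2$. We obtain
\[
(1-2s\eta)(1-m_\eps)^{-s}\leq a_s\leq\big((1-\eta)(1-m_\eps)\big)^{-s},
\]
and the three bounds follow.
\end{proof}

In particular, for $N$ large, \eqref{eq:data} holds with $\Lambda=1$ and with $\mu_0-1$ in place of $\mu_0$. We use the previous sections with this parameter, and we call $T'=T'(d,\beta_0,\mu_0)$ the corresponding time.

\begin{theor}[Lanford's theorem in the half-space, quantitative version]\label{thm:quanti}
For the data above, for every $\gamma\in(0,1)$, every $s$ and every compact set $K\subset\Omega_s$,
\[
\sup_{0\leq t\leq T'}\big\|f_N^{(s)}(t)-f^{(s)}(t)\big\|_{L^\infty(K\cap\D_s^\eps)}=O(\eps^\gamma+m_\eps).
\]
The error is $O(\eps^\gamma)$ for all $s$ and $K$ if and only if $m_\eps=O(\eps^\gamma)$.
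\end{theor}

\begin{proof}[Proof of Theorem \ref{thm:quanti}]
We first bound the initial error. Let $\tilde\varphi=\varphi\circ P_0$. Its square root is Lipschitz in $x$ on each side of the wall and continuous across it, so
\[
|\tilde\varphi(x,v)-\tilde\varphi(x',v)|\leq C|x-x'|\,e^{-\beta_0|v|^2/4}.
\]
For $Z\in\G$ and $s\leq N$, we have $\tilde f_N(0,Z)=a_s\,\tilde\varphi^{\otimes s}(X',V)$, where $x_j'=x_j\pm\frac\eps2e_1$. We move the positions from $X'$ to $\bar X$ one at a time, each by at most $2s\eps$. With Lemma \ref{lem:init}, this gives
\[
\big|\tilde f_N(0,Z)-\tilde f(0,\bar X,V)\big|\leq C(s2^s+s^2)(\eps+m_\eps)\,e^{-s\mu_0-\beta_0|V|^2/4}.
\]
Now $M_{\beta_0/2}(0,Z)\geq e^{s}e^{-s\mu_0-\beta_0|V|^2/4}$. Therefore $E_N(0,Z)\leq C(\eps+m_\eps)$, uniformly in $s\leq N$. For $s>N$ the same bound follows from \eqref{eq:bounded}.

Set $W(Z)=\Phi(Z)+C_1s\geq1$. By \eqref{eq:weight},
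\[
\E\,W(Z^+)\leq\Phi(Z)+C_1(2s+1)\leq3W(Z).
\]
Let $\Theta$ be the supremum of $E_N(t,Z)/W(Z)$ over $t\in[0,T']$ and over the $Z$ with $W(Z)<\infty$. It is finite by \eqref{eq:bounded}. For such a $Z$, we have $W(Z^+)<\infty$ almost surely, and \eqref{eq:closed} gives
\[
\Theta\leq C(\eps+m_\eps)+\tfrac12\Theta+C\eps^\gamma .
\]
Hence
\begin{equation}\label{eq:global}
E_N(t,Z)\leq C(\eps^\gamma+m_\eps)\,W(Z).
\end{equation}
As $W$ is bounded on the set $K'$ of Lemma \ref{lem:back}, the rate follows.

For the converse, take a closed ball $K\subset\Omega_1$ away from the wall, on which $\varphi\geq c>0$. By Lemma \ref{lem:init}, the error on $K$ at $t=0$ is at least $c(m_\eps-C\eps)$. If it is $O(\eps^\gamma)$, then so is $m_\eps$.
\end{proof}

\begin{remar}[The mass near the wall]\label{rem:counter}
We have $m_\eps=O(\eps)$ as soon as the distribution of $x\cdot e_1$ under $\varphi$ has a bounded density, for example when $\varphi$ has bounded support in $x$. The rate is then $O(\eps^\gamma)$ for all $\gamma<1$.

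But the layer $\{0\leq x\cdot e_1<\eps/2\}$ has infinite volume, and the hypotheses do not force $m_\eps$ to decay like a power of $\eps$. For each $n\geq1$, take $\lceil2^{n(d+2)}/n^2\rceil$ functions of the form $(2^{-n}-|x-x_0|)_+$. Place all the centres $x_0$ on the wall, at mutual distances at least $2$, and let $\psi$ be the sum of all these functions. It is $1$-Lipschitz and vanishes at infinity. Generation $n$ contributes a quantity of order $1/n^2$ to $\int\psi^2$. So $\varphi=c\,\psi(x)^2e^{-\beta_0|v|^2/2}$ is a probability density for a suitable $c$, and with $e^{-\mu_0}=c$ it satisfies all the hypotheses of \cite[Theorem 6]{Dolm}. The generations with $2^{-n}\leq\eps/2$ lie in the layer, so $m_\eps\geq c'/|\ln\eps|$ for some $c'>0$. For this datum no power rate holds, even at $t=0$. The term $m_\eps$ has to be added in the same way to the estimate on the initial data in \cite[Proposition 6]{Dolm}.
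\end{remar}

\appendix

\section{The proof of the independence of the representative}\label{app:null}

\begin{proof}[Proof of Proposition \ref{prop:null}]
We write $T_t$ for $T_t^\eps$. Call a function $g$ \emph{negligible} if, for almost every $Z$, we have $g(t,T_tZ)=0$ for all $t\in[0,T]$. Then $g(t,\cdot)=0$ almost everywhere for each $t$, since the flow preserves the measure. A datum that vanishes almost everywhere is transported into a negligible function. By the Duhamel series, it is enough to show that the integral term of \eqref{eq:bbgky} maps negligible functions to negligible functions.

Let $g$ be negligible. Let $\mathcal R\subset\D^\eps_{s+1}$ be a set of full measure, whose points have global trajectories along which $g$ vanishes. Fix $i$. For a rational number $r$, let
\[
\Psi_r(u,Z,\omega,v_*)=(A_i^\eps Z)_{u-r}
\]
be the result of moving $A_i^\eps Z$ along straight lines from time $u$ back to time $r$.

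On $\{b\neq0\}$, the map $\Psi_r$ is smooth between spaces of dimension $2d(s+1)$, and its Jacobian has absolute value $\eps^{d-1}|b|$. Indeed, for fixed $\omega$ the change of velocities is orthogonal. The relative position of the particles $s+1$ and $i$ is $\eps\omega-(u-r)w$, where their relative velocity $w$ satisfies $\omega\cdot w=-|b|$. Its Jacobian in $(u,\omega)$ is therefore $\eps^{d-1}|b|$. It follows that the preimage under $\Psi_r$ of the null set $\D^\eps_{s+1}\setminus T_r\mathcal R$ is null.

We discard these countably many preimages. We also discard the null set of parameters for which $b=0$, or for which $A_i^\eps Z$ has another contact, between two spheres or with the wall. Consider any remaining parameter with $0<u\leq T$ and $A_i^\eps Z\in\D^\eps_{s+1}$. For a rational $r<u$ close to $u$, the straight motion from time $r$ to time $u$ is the true motion, because the only contact of $A_i^\eps Z$ is pre-collisional. Its starting point lies in $T_r\mathcal R$. Hence $A_i^\eps Z\in T_u\mathcal R$ and $g(u,A_i^\eps Z)=0$. This equality also holds when $A_i^\eps Z\notin\D^\eps_{s+1}$, by convention.

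By Fubini's theorem, $\mathcal C^\eps g(u,Z)=0$ for almost every $(u,Z)$. As the flow preserves the measure, for almost every $Z$ we have $\mathcal C^\eps g(u,T_uZ)=0$ for almost every $u$. For such a $Z$, the integral term of \eqref{eq:bbgky} at $(t,T_tZ)$ is $\int_0^t\mathcal C^\eps g(u,T_uZ)\dd u=0$, for all $t\in[0,T]$.
\end{proof}

\end{document}
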